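\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{mathtools, amssymb, amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Na}{\mathcal{N}_{\Gamma_1,a}}
\newcommand{\Nb}{\mathcal{N}_{\Gamma_1,b}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the ``milder'' Calder\'on theorem\\ for anisotropic conductivities and partial data}
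\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L_a$ and $L_b$ be symmetric second order elliptic operators on a bounded Lipschitz domain, and suppose that their partial Dirichlet-to-Neumann (D-t-N) operators agree on a set of energies with an accumulation point. By theorems of Behrndt--Rohleder and Ouhabaz, their Dirichlet, mixed and Robin realizations are then unitarily equivalent. We give one short proof for all these boundary conditions. It replaces the D-t-N operator by the solution operator of an impedance problem, which has no real poles, and then applies the identity theorem. As in the earlier proofs, the only deep input is unique continuation. We also show that this input can fail in the plane for non-real measurable coefficients. That case is included in the wording of Ouhabaz's theorem but is not covered by its proof, and there we obtain only a partial result.
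\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded connected open set with Lipschitz boundary, $\Gamma_1$ is a non-empty relatively open part of $\p\Omega$, and $\Gamma_0=\p\Omega\setminus\Gamma_1$. By a \emph{family of coefficients} $a=\{a_{kj},a_k,a_0\}$ we mean bounded measurable complex functions on $\Omega$ such that $a_{kj}=\overline{a_{jk}}$, $a_0$ is real and, for some $\eta>0$,
\[
\sum_{k,j=1}^d a_{kj}(x)\xi_k\overline{\xi_j}\ge\eta|\xi|^2\qquad(\xi\in\C^d,\ \text{a.e. }x\in\Omega).
\]
Such a family defines the expression
\[
L_au=-\sum_{k,j=1}^d\p_j(a_{kj}\p_ku)+\sum_{k=1}^d\big(a_k\p_ku-\p_k(\overline{a_k}u)\big)+a_0u .
\]
Its realization with Dirichlet conditions is written $L_a^D$. For $z\in\rho(L_a^D)$, the partial D-t-N operator $\Na(z)$ acts on solutions of $L_au=zu$ that vanish on $\Gamma_0$ by
\[
u|_{\Gamma_1}\longmapsto \frac{\p u}{\p\nu}\Big|_{\Gamma_1},\qquad
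\frac{\p u}{\p\nu}:=\sum_{j=1}^d\Big(\sum_{k=1}^da_{kj}\p_ku+\overline{a_j}u\Big)\nu_j ,
\]
where $\nu$ is the outer normal. For $\mu\in\R$, the Robin realization $L_a^\mu$ has the conditions $u=0$ on $\Gamma_0$ and $\p u/\p\nu=\mu u$ on $\Gamma_1$. The mixed realization is $L_a^M=L_a^0$. Weak formulations are given in Section \ref{sec:dtn}.

Calder\'on's problem is to recover a conductivity from the D-t-N operator at $z=0$. For scalar conductivities, uniqueness goes back to Sylvester and Uhlmann \cite{SU87} in the smooth case with $d\ge3$, and Astala and P\"aiv\"arinta \cite{AP06} proved it for bounded measurable conductivities in the plane. Partial data are surveyed in \cite{KS}. Matrix conductivities can be determined at best up to a change of variables; see Lee and Uhlmann \cite{LU89}.

A milder question is whether data at many energies determine the operator up to unitary equivalence. Behrndt and Rohleder \cite{BR12} answered it for $L_a^D$ with Lipschitz coefficients. They construct an isometry between the spans of the solutions of the two equations, and prove that these spans are dense in $L^2(\Omega)$. In \cite{BR20} they extend this to unbounded domains, and to Robin conditions by means of a Krein resolvent formula. Ouhabaz \cite{Ou} treated Robin, mixed and Dirichlet conditions, with no regularity assumption when $d=2$. He shows that the eigenvalues of $L_a^\mu$ are continuous and strictly decreasing in $\mu$, matches the two families of eigenvalue curves, and reaches $L_a^D$ by resolvent convergence as $\mu\to-\infty$. We give a simpler proof of his theorem.

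\begin{theorem}\label{thm:main}
Let $a$ and $b$ be families of coefficients, each satisfying one of the following conditions (written for $a$):
\begin{itemize}
\item[(A)] $a_{kj}$ and $a_k$, $1\le k,j\le d$, are Lipschitz continuous on $\overline\Omega$;
\item[(B)] $d=2$ and the coefficients are real, with no regularity assumed.
\end{itemize}
Assume that $\Na(z)=\Nb(z)$ for all $z$ in a subset of $\rho(L_a^D)\cap\rho(L_b^D)$ that has an accumulation point. Then:
\begin{itemize}
\item[i)] $L_a^\mu$ is unitarily equivalent to $L_b^\mu$, for each $\mu\in\R$;
\item[ii)] $L_a^M$ is unitarily equivalent to $L_b^M$;
\item[iii)] $L_a^D$ is unitarily equivalent to $L_b^D$.
\end{itemize}
Moreover, for all $\la,\mu\in\R$, the spaces $\Ker(\la-L_a^\mu)$ and $\Ker(\la-L_b^\mu)$ have the same set of traces on $\p\Omega$.
\end{theorem}

This differs from \cite[Theorems 1.1 and 4.1]{Ou} in two respects. First, the last assertion is stated there only for $\la\notin\sigma(L_a^D)$. Second, the word ``real'' in (B) is absent there. However, for $d=2$ the proof in \cite{Ou} relies on the unique continuation theorem of Schulz \cite{Sc}, which concerns real equations. We show in Proposition \ref{prop:example} that unique continuation, and with it the monotonicity result \cite[Lemma 4.4]{Ou}, can fail for complex coefficients. Our proof needs only a property (UC) which that lemma implies, so it applies whenever the argument of \cite{Ou} does (Remark \ref{rem:scope}). For planar coefficients that violate (UC) we neither prove nor disprove i)--iii).

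The idea of the proof is as follows. Every eigenspace in the theorem is cut out of the space of solutions of $L_au=\la u$ by a condition on the Cauchy data $(u,\p u/\p\nu)$. So it suffices to match the solutions of the two equations at each real $\la$, preserving Cauchy data. The D-t-N operator is badly suited to this, because it has poles at the Dirichlet eigenvalues. We prescribe $\p u/\p\nu\mp iu$ instead of $u$. This problem is uniquely solvable at \emph{every} real energy, so the identity theorem carries the hypothesis to the whole real line. No density theorem, resolvent formula, analysis of poles or eigenvalue curves, or limit in $\mu$ is needed.

The unique solvability of the impedance problem is a classical fact in the theory of the Helmholtz equation. Cauchy data as a substitute for the D-t-N operator at Dirichlet eigenvalues are studied by Arendt, ter Elst, Kennedy and Sauter \cite{AEKS}, who also use resolvents at imaginary points, and by Behrndt and ter Elst \cite{BE}. Comparing eigenspaces through boundary values is an idea of Arendt and Mazzeo \cite{AM12}, used in \cite{Ou}. Our contribution is the observation that these tools give the inverse theorem directly.

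Section \ref{sec:dtn} fixes the notation and Section \ref{sec:proof} contains the proof. Section \ref{sec:complex}, on which Theorem \ref{thm:main} does not depend, deals with coefficients that lack unique continuation.

\section{The partial D-t-N operator}\label{sec:dtn}

\noindent\underline{\it Elliptic operators on $\Omega$.}\medskip

Let $V$ be the space of $u\in W^{1,2}(\Omega)$ whose trace vanishes a.e.\ on $\Gamma_0$. We write $(\cdot,\cdot)_V$ for its $W^{1,2}$ scalar product, and $(\cdot,\cdot)$, $\|\cdot\|$ for $L^2$ scalar products and norms. Let $T:V\to L^2(\Gamma_1)$ be the trace. Both $T$ and the embedding $V\subset L^2(\Omega)$ are compact, $T$ has dense range, and $\Ker T=W_0^{1,2}(\Omega)$. Hence
\begin{equation}\label{eq:X}
X:=V\ominus W_0^{1,2}(\Omega)\quad\text{is the closure of the range of }T^*:L^2(\Gamma_1)\to V.
\end{equation}
The form
\[
\fra(u,w)=\int_\Omega\Big(\sum_{k,j}a_{kj}\p_ku\,\overline{\p_jw}+\sum_k\big(a_k\p_ku\,\overline w+\overline{a_k}u\,\overline{\p_kw}\big)+a_0u\overline w\Big)dx
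\]
is symmetric and bounded on $V$. By ellipticity there are $\omega,\delta>0$ with
\begin{equation}\label{eq:garding}
\fra(u,u)+\omega\|u\|^2\ge\delta\|u\|_V^2\qquad(u\in V).
\end{equation}
The operator $L_a^D$ is associated with $\fra$ on $W_0^{1,2}(\Omega)$, and $L_a^\mu$ with $\fra(u,w)-\mu(Tu,Tw)$ on $V$. These operators are self-adjoint in $L^2(\Omega)$ and have compact resolvent.

For $z\in\C$ define a bounded operator $P_a(z)$ on $V$ by
\[
(P_a(z)u,w)_V=\fra(u,w)-z(u,w)\qquad(u,w\in V).
\]
By \eqref{eq:garding}, $P_a(-\omega)$ is invertible, and $P_a(z)-P_a(-\omega)$ is compact. The weak solutions of $L_au=zu$ that vanish on $\Gamma_0$ form the space
\[
V_a(z)=\{u\in V: P_a(z)u\in X\}.
\]
For $u\in V_a(z)$, the vector $P_a(z)u$ represents the weak conormal derivative of $u$ on $\Gamma_1$. We call $(Tu,P_a(z)u)$ the \emph{Cauchy data} of $u$. In this notation the eigenspaces are, by definition,
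\begin{equation}\label{eq:eigen}
\begin{aligned}
\Ker(\la-L_a^\mu)&=\{u\in V_a(\la):P_a(\la)u=\mu T^*Tu\},\\
\Ker(\la-L_a^D)&=\{u\in V_a(\la):Tu=0\}.
\end{aligned}
\end{equation}

\noindent\underline{\it The operator on $\Gamma_1$.}\medskip

For $z\in\rho(L_a^D)$ and $\varphi,\psi\in L^2(\Gamma_1)$, the D-t-N operator is given by
\begin{equation}\label{eq:dtn}
\Na(z)\varphi=\psi\iff Tu=\varphi\ \text{ and }\ P_a(z)u=T^*\psi\ \text{ for some }u\in V.
\end{equation}
This is the operator of \cite{Ou}, where one asks for $u\in V_a(z)$ with $Tu=\varphi$ and $(P_a(z)u,w)_V=(\psi,Tw)$ for all $w\in V_a(z)$. Indeed, both sides of this equality vanish for $w\in W_0^{1,2}(\Omega)$, and $V=V_a(z)\oplus W_0^{1,2}(\Omega)$ by the Fredholm alternative for the Dirichlet problem.

\section{Proof of the main result}\label{sec:proof}

Put $Z_a(\la)=\{u\in V:Tu=0,\ P_a(\la)u=0\}$, the space of solutions with zero Cauchy data. We say that $a$ has \emph{property} (UC) if $Z_a(\la)=\{0\}$ for all $\la\in\R$. Theorem \ref{thm:main} follows from the next two statements.

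\begin{theorem}\label{thm:precise}
Let $a$ and $b$ have property {\rm(UC)}. Assume that $\Na(z)=\Nb(z)$ on a set $E\subset\rho(L_a^D)\cap\rho(L_b^D)$ with an accumulation point $z_0\in\C$. Then for every $\la\in\R$ there is a linear bijection $V_a(\la)\to V_b(\la)$ that preserves Cauchy data, and all conclusions of Theorem \ref{thm:main} hold.
\end{theorem}

\begin{lemma}\label{lem:uc}
Each of {\rm(A)} and {\rm(B)} implies {\rm(UC)}.
\end{lemma}

The lemma is standard (compare \cite[Proposition 2.5]{BR12}), and we include its proof. It rests on the classical unique continuation theorems. These say that a function $u$ on a bounded connected open set $G\subset\R^d$ which vanishes on a non-empty open subset is zero, in each of the following cases.
\begin{itemize}
\item[(U1)] $u\in W^{2,2}_{\rm loc}(G;\C)$ and $|\sum s_{kj}\p_k\p_ju|\le C(|u|+|\nabla u|)$ a.e., where $(s_{kj})$ is real, symmetric, uniformly elliptic and Lipschitz continuous (\cite{AKS}, \cite[Section 17.2]{Ho}).
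\item[(U2)] $d=2$ and $u\in W^{1,2}(G;\R)$ solves $-\operatorname{div}(A\nabla u+uB)+C\cdot\nabla u+cu=0$ weakly, where $A,B,C,c$ are real, bounded and measurable and $A$ is symmetric and uniformly elliptic (\cite{Sc}, \cite[Theorem 1.1]{Al}).
\end{itemize}

\begin{proof}[Proof of Lemma \ref{lem:uc}]
Take a small open ball centered on $\Gamma_1$ and disjoint from $\Gamma_0$, and let $G$ be its union with $\Omega$. Extend $a$ to $G$, keeping symmetry, ellipticity and (A) or (B). In case (A), use Lipschitz extensions and shrink the ball. In case (B), use the coefficients of $-\Delta$ outside $\Omega$.

Let $u\in Z_a(\la)$. Since $u\in W_0^{1,2}(\Omega)$, its extension by zero lies in $W^{1,2}(G)$. Functions in $C_c^\infty(G)$ restrict to elements of $V$, so $P_a(\la)u=0$ shows that this extension solves $L_au=\la u$ weakly in $G$. It vanishes on the non-empty open set $G\setminus\overline\Omega$. In case (B), apply (U2) to $\Re u$ and $\Im u$. In case (A), interior regularity gives $u\in W^{2,2}_{\rm loc}(G)$, and (U1) applies with $s_{kj}=\Re a_{kj}$ because $(\Im a_{kj})$ is antisymmetric.
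\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
Choose $\kappa\in\{1,-1\}$ so that $z_0$ lies in the closed half-plane $\Pi=\{z:\kappa\Im z\ge0\}$. Put
\[
Q_a(z)=P_a(z)-i\kappa T^*T,\qquad Q_b(z)=P_b(z)-i\kappa T^*T .
\]

\emph{Step 1: $Q_a(z)$ and $Q_b(z)$ are invertible for $z\in\Pi$.}
They are compact perturbations of invertible operators, so injectivity is enough. We have
\begin{equation}\label{eq:im}
-\kappa\Im(Q_a(z)u,u)_V=\kappa\Im z\,\|u\|^2+\|Tu\|^2 .
\end{equation}
Let $Q_a(z)u=0$. If $z$ is not real, \eqref{eq:im} gives $u=0$. If $z$ is real, it gives $Tu=0$, hence $P_a(z)u=0$, and $u=0$ by (UC). The same holds for $b$. Since invertibility is an open condition, both inverses exist and are holomorphic on a connected open set $U\supset\Pi$.

\emph{Step 2: we have}
\begin{equation}\label{eq:key}
TQ_a(z)^{-1}f=TQ_b(z)^{-1}f\qquad(z\in U,\ f\in X).
\end{equation}
Let first $z\in E\cap U$ and $f=T^*g$, and set $u=Q_a(z)^{-1}f$. Then $P_a(z)u=T^*(g+i\kappa Tu)$, so $\Na(z)Tu=g+i\kappa Tu$ by \eqref{eq:dtn}. As $\Nb(z)=\Na(z)$, there is $v\in V$ with $Tv=Tu$ and $P_b(z)v=T^*(g+i\kappa Tv)$, that is, $Q_b(z)v=f$. This is \eqref{eq:key} for such $z$ and $f$. It extends to all $z\in U$ by the identity theorem, since $z_0\in U$, and then to all $f\in X$ by \eqref{eq:X}.

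\emph{Step 3: conclusion.}
Let $\la\in\R$, $u\in V_a(\la)$ and $v=Q_b(\la)^{-1}Q_a(\la)u$. The vector $f=Q_a(\la)u$ belongs to $X$, so \eqref{eq:key} gives $Tv=Tu$. Therefore
\[
P_b(\la)v=f+i\kappa T^*Tv=f+i\kappa T^*Tu=P_a(\la)u .
\]
Thus $Q_b(\la)^{-1}Q_a(\la)$ maps $V_a(\la)$ into $V_b(\la)$ and preserves Cauchy data. Exchanging $a$ and $b$ gives its inverse.

By \eqref{eq:eigen}, this bijection maps $\Ker(\la-L_a^\mu)$ onto $\Ker(\la-L_b^\mu)$ and $\Ker(\la-L_a^D)$ onto $\Ker(\la-L_b^D)$, without changing traces. Self-adjoint operators with compact resolvent that have the same eigenvalues with the same multiplicities are unitarily equivalent. This proves i), ii), iii) and the assertion on traces.
\end{proof}

\begin{remark}\label{rem:scope}
Lemma 4.4 of \cite{Ou} asserts that each eigenvalue of $L_a^\mu$ is strictly decreasing in $\mu$. This implies (UC). Indeed, if $Z_a(\la)\ne\{0\}$, then $\la$ is an eigenvalue of $L_a^\mu$ for every $\mu$ by \eqref{eq:eigen}, whereas countably many strictly decreasing functions take the value $\la$ at only countably many points. So Theorem \ref{thm:precise} covers every pair $a,b$ for which that lemma is true.
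\end{remark}

\section{Coefficients without unique continuation}\label{sec:complex}

We first show that reality cannot be dropped from (B) in Lemma \ref{lem:uc}. The construction follows the scheme of Pli\'s \cite{Pl} and Miller \cite{Mi}, in which a solution moves to higher and higher frequencies. For planar first order systems, related examples appear in \cite{IVV}. The additional point here is to keep the matrix Hermitian.

\begin{proposition}\label{prop:example}
On some annulus in $\R^2$, with $\Gamma_1$ the inner circle, there is a family of coefficients $a$ with $Z_a(0)\neq\{0\}$.
\end{proposition}

\begin{proof}
We use coordinates $x\in\R/2\pi\mathbb Z$ and $y\in\R$. For real functions $f,g,p,q$ of $y$, let
\[
u=fe^{ix}+ge^{2ix},\qquad v=i\,(pe^{ix}+qe^{2ix}).
\]
Then
\begin{equation}\label{eq:theta}
\Theta:=\overline{u_x}\,v_y-\overline{u_y}\,v_x=(fp+2gq)'+(fq'+2f'q)e^{ix}+(2gp'+g'p)e^{-ix}.
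\end{equation}

\emph{Passing from frequency $2$ to frequency $1$ with $\Theta>0$.}
Fix a smooth $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $R>1$ put $s(y)=\chi(R+y)$, $t(y)=\chi(R-y)$ and, on $[-R,R]$,
\begin{align*}
f&=e^{6y}(s+2s'), & g&=e^{5y}(3t+\tfrac13t'),\\
p&=e^{-2y}(3s+\tfrac23s'), & q&=e^{-3y}(t+t').
\end{align*}
The coefficients of $e^{ix}$ and $e^{-ix}$ in \eqref{eq:theta} are both equal to $e^{3y}(9s+20s'+4s'')$ where $t\equiv1$, and both equal to $e^{3y}(9t+10t'+t'')$ where $s\equiv1$. Hence $\Theta$ is real. For $|y|\le R-1$,
\[
\Theta=12e^{4y}+12e^{2y}+18e^{3y}\cos x\ge6e^{3y}.
\]
On $[-R,1-R]$ we have $\Theta=12e^{2y}+O(e^{3y})$, and on $[R-1,R]$ we have $\Theta=12e^{4y}+O(e^{3y})$, with constants independent of $R$. Fix $R$ so large that $\Theta>0$ on $[-R,R]$.

At $y=-R$ we have $f=p=0$ and $g,q>0$. At $y=R$ we have $g=q=0$ and $f,p>0$. On $[R,R+1]$ keep $g=q=0$, and let $f$ and $p$ increase affinely to $\Lambda g(-R)$ and $\Lambda q(-R)$, with $\Lambda\ge2$ large. There $\Theta=(fp)'>0$. After an increasing affine change of $y$ taking $[-R,R+1]$ to $[1,2]$, the pair $W=(u,v)$ is continuous and piecewise smooth, $\Theta$ is bounded below by a positive constant, and $W(2x,2)=\Lambda W(x,1)$.

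\emph{Iteration.}
Extend $W$ by $W(x,y)=\Lambda^{-n}W(2^nx,2^ny)$ for $2^{-n}\le y\le2^{1-n}$, $n\ge1$, and by $0$ for $y\le0$. It is Lipschitz continuous because $\Lambda\ge2$. For $0<y<2$, consider the column vectors $\xi=\nabla u$ and $\zeta=(v_y,-v_x)$, so that $\xi^*\zeta=\Theta>0$, and set
\[
A=\Theta^{-1}\zeta\zeta^*+\big(I-|\xi|^{-2}\xi\xi^*\big).
\]
Put $A=I$ for other $y$. The two summands are non-negative Hermitian matrices with no common null vector, so $A$ is positive definite. It is bounded and uniformly elliptic for $1<y<2$ by compactness. The same bounds hold everywhere, since $A$ is unchanged when $\xi$ and $\zeta$ are multiplied by the same positive number. Finally $A\nabla u=(v_y,-v_x)$, so $\operatorname{div}(A\nabla u)=0$ weakly for $y<2$.

\emph{The outer boundary.}
For $y\ge2$ let $u=F(y)e^{ix}$, where $F''=-F$, $F(2)=f(2)$ and $F'(2)=p(2)$. Then $u$ and the second component of $A\nabla u$ are continuous across $y=2$. Put $a_0=-2$ for $y>2$ and $a_0=0$ otherwise, and let $y_1>2$ be the first zero of $F$. On the cylinder $-1<y<y_1$, the non-zero function $u$ solves $-\operatorname{div}(A\nabla u)+a_0u=0$ weakly. It vanishes at $y=y_1$ and for all $y\le0$. The map $(x,y)\mapsto(y+2)e^{ix}$ carries the cylinder to an annulus, the corresponding form to a form $\fra$ as in Section \ref{sec:dtn}, and $u$ to an element of $Z_a(0)$.
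\end{proof}

This example refutes (UC), not the conclusions i)--iii). The following part of the theorem holds for all coefficients, in any dimension.

\begin{proposition}\label{prop:general}
Let $a$ and $b$ be arbitrary families of coefficients with $\Na(z)=\Nb(z)$ on a set having an accumulation point $z_0\in\rho(L_a^D)\cap\rho(L_b^D)$. Then $V_a(\la)$ and $V_b(\la)$ have the same set of Cauchy data for every $\la\in\R$, and the assertion on traces in Theorem \ref{thm:main} holds. Each of i), ii), iii) is equivalent to the equality $\dim Z_a(\la)=\dim Z_b(\la)$ for all $\la\in\R$.
\end{proposition}

\begin{proof}
Keep the notation of the proof of Theorem \ref{thm:precise}. Since $Z_a(\la)\subset\Ker(\la-L_a^D)$, Step 1 remains valid on $\Pi\cap\rho(L_a^D)\cap\rho(L_b^D)$. This set is connected and contains $z_0$, so Step 2 gives \eqref{eq:key} on it.

Let $\la\in\R$, $u\in V_a(\la)$ and $f=Q_a(\la)u\in X$. For $\eps>0$ and $z=\la+i\kappa\eps$, put $u_\eps=Q_a(z)^{-1}f$ and $v_\eps=Q_b(z)^{-1}f$. The difference $h=u_\eps-u$ satisfies $(Q_a(z)h,h)_V=i\kappa\eps(u,h)$. By \eqref{eq:im},
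\[
\eps\|h\|^2+\|Th\|^2\le\eps\|u\|\,\|h\|.
\]
Hence $\|u_\eps\|\le2\|u\|$, and $Tu_\eps\to Tu$ as $\eps\to0$. By \eqref{eq:key} we have $Tv_\eps=Tu_\eps$, and so $(f,v_\eps)_V=(f,u_\eps)_V$. Taking imaginary parts and using \eqref{eq:im} gives $\|v_\eps\|=\|u_\eps\|$; this is the norm identity of \cite{BR12,BR20}. The equality $\frb(v_\eps,v_\eps)=\la\|v_\eps\|^2+\Re(f,v_\eps)_V$, where $\frb$ is the form of $b$, and \eqref{eq:garding} now show that $v_\eps$ is bounded in $V$. A weak limit point $v$ as $\eps\to0$ satisfies $Tv=Tu$ and $Q_b(\la)v=f$, so it has the Cauchy data of $u$. By symmetry the two sets of Cauchy data are equal.

By \eqref{eq:eigen}, corresponding eigenspaces therefore have the same image under the Cauchy data map. The kernels of this map on them are $Z_a(\la)$ and $Z_b(\la)$. So for every boundary condition considered, the two multiplicities of $\la$ differ by $\dim Z_a(\la)-\dim Z_b(\la)$.
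\end{proof}

\end{document}
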